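\documentclass[10pt]{amsart}
\usepackage[a4paper, total={6.8in, 9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Multi-factorial innovation on growing networks]{Multi-factorial innovation on growing networks:\\ an extremal exponential law and a sharp synchronization threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an Indian-buffet-type innovation process whose features reinforce one another through a weighted network. The network grows with the number of observed features and may be rewired at every step. Aletti, Crimaldi and Ghiglietti analyzed the mean-field case and left general growing interaction matrices as an open problem.

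For every network that does not depend on the choices of the agents, we prove that popularities, inclusion probabilities and their averages, divided by their expectations, are dominated in the convex order by a standard exponential variable. The bound is optimal and needs no irreducibility, stationarity or spectral gap. It reduces the almost sure growth exponents of the popularities to those of a linear recursion, and it makes every limit strictly positive.

We then consider networks with fixed leading eigenvalue $w$, uniform leading eigenvector and relative second eigenvalue at most $\rho$, when the number of features grows like $t^\beta$ with $\beta<w$. Unlike on a finite network, a spectral gap does not ensure that one random factor drives the whole system. All symmetric networks of this kind synchronize if $\beta<2w\sqrt{1-\rho^2}\,\artanh\sqrt{1-\rho^2}$, even when they react to the past, and some do not if the opposite strict inequality holds. For directed networks, with $\rho$ bounding the second singular value, the threshold is $2w\ln(1/\rho)$.
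\end{abstract}

\maketitle

\section{Introduction}

In many evolving systems each new item combines several features, some inherited and some never seen before, and the success of a feature helps that of related ones. The relations among the features form a network, and this network necessarily grows, because every novelty adds a vertex. Two questions arise. How much of the popularity of a feature is decided by the network and how much by chance? And when does the interaction erase the advantages that some features gained by chance at an early stage?

The reference model for items with an unbounded number of features is the \emph{Indian Buffet Process} \cite{GG,TG}; see \cite{BCPR} for limit theorems. There, different features evolve independently. Aletti, Crimaldi and Ghiglietti \cite{ACG} introduced an interacting version, in which the probability of adopting a feature depends on its own popularity and on the average popularity of all features. They found its growth rates, its fluctuations and a synchronization transition. Their analysis uses the fact that one feature, together with the average, forms a closed system. In \cite[Section~6]{ACG} they point to general interaction matrices as an important next step. They recall that on finite networks the asymptotics are read from the first two eigenvalues, and they propose to look for matrices of increasing dimension that keep a fixed leading eigenvalue, leading eigenvector and relative second eigenvalue.

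The existing theories do not cover this situation. Synchronization of reinforced processes is well understood on a fixed finite network \cite{DLM,ACG17,ACG24,YJHB}, and the same setting is used for interacting innovation processes in \cite{ACG23}. The results of \cite{JMV} for urns with infinitely many colors concern one fixed replacement kernel with a spectral gap. For multi-type branching processes in a varying environment, convergence has been proved under moment conditions and conditions on the products of the mean matrices \cite{BCN}, or under non-degeneracy of the rates \cite{DHKP}.

Our first result holds for \emph{every} growing network that is not influenced by the choices of the agents. If $L$ is any non-negative linear combination of the popularities at a given time, then
\[
E[\varphi(L/E[L])]\le\int_0^\infty\varphi(x)e^{-x}\,dx\qquad\text{for all convex }\varphi .
\]
The exponential law is the one produced by an isolated feature that appears late. So no pattern of interaction creates more randomness than the absence of interaction. The inequality controls both tails, and it determines the almost sure growth of each popularity up to logarithmic factors. Under a tightness condition we also characterize when a normalized popularity converges, and when two features have the same limit.

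Our second result concerns the networks proposed in \cite{ACG}. For them the first two eigenvalues do not decide, by themselves, whether the system synchronizes. Influence has to spread through the network faster than the network grows. We find the exact growth exponent below which a given second eigenvalue forces synchronization, for symmetric and for directed networks. The positive part allows the network to depend on the whole past of the process.

The proofs rest on two general results, Theorems~\ref{th-general-cx} and~\ref{th-general-merging}. The first compares a reinforced sequence with a mixed Poisson one. It uses directionally convex functions (see \cite{MS}) and is suggested by Kendall's representation of the Yule process \cite{Ken}. A convex comparison with a single P\'olya urn appears in \cite{AMR}. The second is about merging of time-inhomogeneous Markov chains, a subject studied in \cite{SZ,Hua,Mou}. In our setting the $\ell^2$ argument of \cite{Mou} gives merging for $\beta<2w(1-\rho)$, which is not the true threshold. The two functions of $\rho$ that give the true thresholds are known in another context. They are the lower bounds of Gou\"ezel, Math\'eus and Maucourant \cite{GMM} and of Avez \cite{Ave} for the entropy of a random walk on a group in terms of its spectral radius. The former also governs mixing on Ramanujan graphs \cite{LP,Oza}. Lemma~\ref{lem-p} is an $\ell^p$ form of these bounds. Such a bound only shows that influence reaches a small fraction of a growing network. We complete it with Nash's logarithmic functional \cite{Nash} and with a weighted norm as in Hairer and Mattingly \cite{HM}.

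Section~\ref{sec-model} defines the model and summarizes the results, and Section~\ref{sec-prel} contains some basic identities. Section~\ref{sec-arb} treats arbitrary networks, and Section~\ref{sec-bal} networks with a fixed leading eigenvector. Section~\ref{sec-final} lists what remains open. The two general results are proved in Appendices~\ref{app-cx} and~\ref{app-merging}.

\section{Notation, Model, and Overview of the Results}\label{sec-model}

\subsection{Notation}
We put $[D]=\{1,\dots,D\}$ and $\langle y,f\rangle=\sum_jy_jf(j)$. The $\ell^p$ norm is $\|\cdot\|_p$, the coordinate vectors are $e_i$, and $\one_A$ is the indicator of $A$. A vector $y$ is \emph{centered} if $\langle y,\one\rangle=0$. We write $a_t\le t^{x+o(1)}$ when $a_t=O(t^{x+\varepsilon})$ for all $\varepsilon>0$; for random sequences this is meant almost surely.

The letter $\xi$ always denotes an exponential variable of mean one. For $R\ge0$, the relation $R\cx\xi$ means that $E[\varphi(R)]\le E[\varphi(\xi)]$ for all continuous convex $\varphi$ on $[0,\infty)$. By monotone convergence it is enough to check Lipschitz $\varphi$.

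\subsection{The model}
The parameters are $\alpha>0$, $0\le\beta\le1$, $\theta>0$ and $0<w\le1$. As usual, agents are called customers and features are called dishes. Customer $t\ge1$ introduces $N_t$ new dishes, where the $N_t$ are independent and Poisson with means $\alpha t^{\beta-1}$. Dishes are numbered in order of appearance. We set $D_t=N_1+\dots+N_t$ and $\tau_j=\min\{t:D_t\ge j\}$. The \emph{popularity} $K_{t,j}$ is the number of customers among the first $t$ who took dish $j$, so $K_{\tau_j,j}=1$.

Let $(\cF_t)_{t\ge0}$ be a filtration to which the popularities are adapted. The arrivals of new dishes are autonomous, and we include the whole sequence $(N_t)$ in $\cF_0$. A \emph{network} is a sequence of $\cF_t$-measurable $D_t\times D_t$ matrices $W_t$ with non-negative entries and column sums in $(0,1]$. The entry $W_t(i,j)$ is the influence of dish $i$ on dish $j$. Given $\cF_t$, customer $t+1$ takes the dishes $j\le D_t$ independently, with \emph{inclusion probabilities}
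\begin{equation}\label{eq-model}
P_{t,j}=\frac{w}{\theta+t}\sum_{i\le D_t}K_{t,i}\,W_t(i,j).
\end{equation}
We denote by $X_{t+1,j}$ the indicator of this choice. Since $1\le K_{t,i}\le t$, we have $0<P_{t,j}<1$. The model of \cite{ACG} is the \emph{mean-field} case
\[
W_t(i,j)=(1-\iota)\delta_{ij}+\iota/D_t,\qquad 0\le\iota\le1 .
\]

We use the following classes, where $0<\rho<1$.
\begin{itemize}
\item A network is \emph{exogenous} if all the $W_t$ are $\cF_0$-measurable. This covers any deterministic or random graph process on the dishes that does not use the choices $X_{t,j}$.
\item A network is \emph{balanced} if all the $W_t$ are doubly stochastic. Then the interaction matrix $wW_t$ always has leading eigenvalue $w$, with uniform left and right eigenvectors.
\item A balanced network is in $\cS(\rho)$ if each $W_t$ is symmetric with second largest eigenvalue at most $\rho$. It is in $\cD(\rho)$ if each $W_t$ has second largest singular value at most $\rho$.
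\end{itemize}

\emph{All probabilities and expectations below are conditional on $\cF_0$.} Thus $(D_t)$ is a given sequence. By the strong law for Poisson variables (see \cite[Section~3.1]{ACG}), almost surely
\begin{equation}\label{eq-D}
D_t\sim(\alpha/\beta)t^\beta\quad\text{if }\beta>0,\qquad D_t\sim\alpha\ln t\quad\text{if }\beta=0 .
\end{equation}

\subsection{Overview of the results}
Let $m_t$ be the vector obtained by running \eqref{eq-model} without noise, as in \eqref{eq-rec} below. It is computed from the network alone, and it equals $E[K_t]$ in the exogenous case. All our results compare $K_t$ with $m_t$; see Table~\ref{table}.

For a balanced network with $\beta<w$, the ratio $\|K_t\|_1/\|m_t\|_1$ has a positive random limit $Z$. We say that the system \emph{synchronizes globally} if
\begin{equation}\label{eq-sync}
\|K_t-Zm_t\|_1=o(\|m_t\|_1).
\end{equation}
In words, chance only fixes the common factor $Z$, and the network fixes how the total popularity is shared among the dishes. The same is then true of the inclusion probabilities. This notion concerns all dishes together, whereas synchronization in \cite{ACG} concerns fixed dishes. Fixed dishes are treated in Theorem~\ref{th-limits}, and Remark~\ref{rem-fixed} shows that no spectral assumption can force them even to grow at the same rate.

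\renewcommand{\arraystretch}{1.5}
\begin{table}[htbp]
\caption{Main results. In the last three rows $\beta<w$, and the two thresholds are sharp.}\label{table}
\centering\small
\begin{tabular}{l|l|l|}
Network & Behavior & Reference\\ \hline
exogenous & $K_{t,j}/m_{t,j}\cx\xi$ for all $t$ and $j\le D_t$ & Theorem~\ref{th-exp}\\
exogenous & $\ln K_{t,j}\sim\ln m_{t,j}$ a.s.\ if $m_{t,j}\to\infty$ & Corollary~\ref{cor-rates}\\
$\cS(\rho)$ & global synchronization if $\beta<2w\sqrt{1-\rho^2}\,\artanh\sqrt{1-\rho^2}$ & Theorem~\ref{th-threshold}\\
$\cD(\rho)$ & global synchronization if $\beta<2w\ln(1/\rho)$ & Theorem~\ref{th-threshold}\\
$\cS(\rho)$ or $\cD(\rho)$ & $\|K_t-Zm_t\|_2\le t^{w\max\{\rho,1/2\}+o(1)}$ & Theorem~\ref{th-second}\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec-prel}

We regard $K_t$ and $P_t$ as row vectors, equal to zero outside $[D_t]$. Let $B_t=wW_t/(\theta+t)$, extended by zeros to an infinite matrix, and let $\nu_t$ be the indicator of $\{j:\tau_j=t\}$. Put $\Delta M_{t+1,j}=X_{t+1,j}-P_{t,j}$ for $j\le D_t$, and $\Delta M_{t+1,j}=0$ otherwise. The dynamics of $K_t$ and the definition of $m_t$ are
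\begin{equation}\label{eq-rec}
K_{t+1}=K_t(I+B_t)+\nu_{t+1}+\Delta M_{t+1},\qquad m_{t+1}=m_t(I+B_t)+\nu_{t+1},\qquad K_1=m_1=\nu_1 .
\end{equation}
Set $\Phi_{s,t}=(I+B_s)\cdots(I+B_{t-1})$, with $\Phi_{t,t}=I$. Row $i$ of $\Phi_{1,\tau_i}$ is $e_i$. Hence
\begin{equation}\label{eq-duhamel}
m_{t,j}=\sum_i\Phi_{1,t}(i,j)\quad(j\le D_t),\qquad K_t-m_t=\sum_{s=2}^t\Delta M_s\Phi_{s,t}.
\end{equation}
The matrix $\Phi_{1,s}$ consists of a block indexed by $[D_{s-1}]$ and of the identity outside that block. It is invertible, because the column sums of each $B_r$ are less than one.

The variables $\Delta M_{s,i}$ with $s>\tau_i$ are pairwise orthogonal in $L^2$. For an exogenous network $m_t=E[K_t]$, and
\begin{equation}\label{eq-var}
0<E[\Delta M_{s,i}^2]\le E[P_{s-1,i}]=m_{s,i}-m_{s-1,i}=:\mu_{s,i}\qquad(s>\tau_i).
\end{equation}

For a balanced network, define
\[
\pi_t=\prod_{s=1}^{t-1}\Big(1+\frac{w}{\theta+s}\Big),\qquad \eta_t=\frac{w}{\theta+t+w}<\frac12,\qquad Q_t=(1-\eta_t)I+\eta_tW_t .
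\]
Then $\pi_t/t^w$ has a finite positive limit. We extend $Q_t$ by the identity outside $[D_t]$ and put $Q_{s,t}=Q_s\cdots Q_{t-1}$. These matrices are doubly stochastic, so they are contractions of every $\ell^p$. For $y$ supported on $[D_s]$ we have
\begin{equation}\label{eq-balanced}
y\Phi_{s,t}=\frac{\pi_t}{\pi_s}\,yQ_{s,t},\qquad\text{and therefore}\qquad \frac{\|m_t\|_1}{\pi_t}=\sum_{s\le t}\frac{N_s}{\pi_s}.
\end{equation}
By \eqref{eq-D}, the last series diverges when $\beta\ge w$. When $\beta<w$ it has a finite sum $c_\infty>0$, and its tail after time $t$ is at most $t^{\beta-w+o(1)}$.

\section{Asymptotic behavior on an arbitrary exogenous network}\label{sec-arb}

In this section the network is exogenous. An \emph{observable} is a variable $L=\langle K_t,f\rangle$, where $f\ne0$ is a non-negative $\cF_0$-measurable column vector supported on $[D_t]$. Examples are $K_{t,j}$, $P_{t,j}$, their averages over the dishes, and the mean number $\|K_t\|_1/t$ of dishes per customer. The \emph{ancestry law} of $L$ is
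\[
q=\Phi_{1,t}f/E[L].
\]
By \eqref{eq-duhamel} it is a probability on the dishes. The weight $q(i)$ is the fraction of $E[L]$ that originates from the first appearance of dish $i$.

\subsection{Statement of the results}

\begin{thm}[Extremality of the exponential law]\label{th-exp}
For every exogenous network and every observable $L$, we have $L/E[L]\cx\xi$. In particular $\Var(L)\le E[L]^2$ and, for all $x>0$,
\begin{equation}\label{eq-tails}
P(L\le xE[L])\le2x,\qquad P(L\ge xE[L])\le e^{1-x}.
\end{equation}
\end{thm}

\begin{rem}[Optimality]
If $w=1$ and $W_t=I$, then $K_{t,j}$ is a P\'olya urn. The ratio $K_{t,j}/m_{t,j}$ converges to $\theta+\tau_j$ times a Beta$(1,\theta+\tau_j-1)$ variable. As $j\to\infty$ these laws, all of mean one, converge to that of $\xi$. So $\xi$ cannot be replaced by a smaller variable in the convex order.
\end{rem}

\begin{cor}[Almost sure growth rates]\label{cor-rates}
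Let $L_t=K_{t,j}$ for a fixed $j$, or $L_t=\|K_t\|_1$. Suppose that $\ell_t=E[L_t]\to\infty$. Then, for each $\varepsilon>0$, almost surely for all large $t$,
\[
\frac{\ell_t}{(\ln\ell_t)^{1+\varepsilon}}\le L_t\le(1+\varepsilon)\,\ell_t\ln\ln\ell_t .
\]
\end{cor}

\begin{thm}[Limits and synchronization of given dishes]\label{th-limits}
Let $L_t=\langle K_t,f_t\rangle$ be observables whose ancestry laws $q^t$ form a tight sequence. Then $L_t/E[L_t]$ converges in probability if and only if $q^t$ converges to some law $q$. In that case:
\begin{itemize}
\item[(i)] the convergence holds in $L^p$ for all $p<\infty$, and the limit $Z_q$ depends on the observables only through $q$;
\item[(ii)] $Z_q\cx\xi$, and so $Z_q>0$ almost surely;
\item[(iii)] if $q'$ is the limit law for a second such sequence, then $Z_q=Z_{q'}$ almost surely if and only if $q=q'$.
\end{itemize}
\end{thm}

\begin{rem}[The mean-field case]\label{rem-mf}
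Let $\beta<w$ and $\iota>0$, and put $\sigma_t=\prod_{s=1}^{t-1}(1+w(1-\iota)/(\theta+s))$. For $i,j\le D_t$, the recursion for $\Phi_{1,t}$ and \eqref{eq-balanced} give
\[
\frac{\Phi_{1,t}(i,j)}{\sigma_t}=\frac{\delta_{ij}}{\sigma_{\tau_j}}+\frac1{\pi_{\tau_i}}\sum_{s=\tau_i\vee\tau_j}^{t-1}\frac{w\iota\,\pi_s}{(\theta+s)D_s\sigma_{s+1}} .
\]
The terms of the series have order $s^{w\iota-1}/D_s$, and $\sum_i1/\pi_{\tau_i}=c_\infty$. If $w\iota\ge\beta$, the series diverges and the ancestry law of every $K_{t,j}$ tends to $q(i)=1/(c_\infty\pi_{\tau_i})$. If $w\iota<\beta$, the first term survives and the limit laws depend on $j$. This explains the transition at $\iota=\beta/w$ found in \cite{ACG}.
\end{rem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{th-exp}]
List the indicators $X_{s,j}$, $\tau_j<s\le t$, in the lexicographic order of $(s,j)$. For $i\le D_s$, the popularity $K_{s,i}$ is one plus a sum of indicators with time index at most $s$. The conditional mean of $X_{s,j}$ given the earlier indicators is $P_{s-1,j}$. By \eqref{eq-model} this is a combination of the $K_{s-1,i}$ with non-negative constant coefficients. So Theorem~\ref{th-general-cx} applies, and $R=L/E[L]\cx\xi$. Finally,
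\[
xP(R\le x)\le E[(2x-\xi)_+]\le2x^2,\qquad P(R\ge x)\le E[(\xi-x+1)_+]=e^{1-x}\quad(x\ge1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rates}]
Take $c>1$ with $c^2<1+\varepsilon$. Let $s_k$ and $t_k$ be the first and last elements of $I_k=\{t:c^k\le\ell_t<c^{k+1}\}$, when this set is not empty. By \eqref{eq-tails} and the Borel--Cantelli lemma, eventually $L_{s_k}\ge k^{-c}\ell_{s_k}$ and $L_{t_k}\le c\,\ell_{t_k}\ln k$. Since $L_t$ is non-decreasing, for $t\in I_k$ we get
\[
c^{-1}k^{-c}\ell_t\le L_t\le c^2\ell_t\ln k .
\]
The claim follows from $k\sim\ln\ell_t/\ln c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-limits}]
Put $\psi^t_s=\Phi_{s,t}f_t/E[L_t]=\Phi_{1,s}^{-1}q^t$ for $s\le t$, and $\psi_s^t=0$ for $s>t$. By \eqref{eq-duhamel},
\[
\frac{L_t}{E[L_t]}=1+\sum_i\sum_{s>\tau_i}\psi^t_s(i)\,\Delta M_{s,i}.
\]
We have $\psi^t_s\le q^t$ because $\Phi_{1,s}\ge I$. We also have $\langle m_s,\psi^t_s\rangle\le1$ because $m_s\Phi_{s,t}\le m_t$. Thus $0\le\psi^t_s(i)\le\min\{q^t(i),1/m_{s,i}\}$. Moreover, for every $a\ge0$,
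\begin{equation}\label{eq-integral}
\sum_{s>\tau_i}\min\{a,1/m_{s,i}\}^2\mu_{s,i}\le\int_0^\infty\min\{a,1/x\}^2\,dx=2a .
\end{equation}

Suppose that $q^t\to q$ along a sequence of times. Along it, $\psi^t_s\to\psi_s:=\Phi_{1,s}^{-1}q$ pointwise. By \eqref{eq-integral} with $a=1$ and dominated convergence, $\sum_s(\psi^t_s(i)-\psi_s(i))^2\mu_{s,i}\to0$ for each $i$. By \eqref{eq-integral} again, this sum is at most $2q^t(i)+2q(i)$. Tightness therefore allows us to sum over $i$. In view of \eqref{eq-var}, the ratio $L_t/E[L_t]$ converges in $L^2$, along the same times, to
\[
Z_q=1+\sum_i\sum_{s>\tau_i}\psi_s(i)\,\Delta M_{s,i}.
\]
Theorem~\ref{th-exp} bounds all moments uniformly, which gives (i). The convex order passes to the limit and yields $P(Z_q\le x)\le2x$, which gives (ii).

If $Z_q=Z_{q'}$, then orthogonality and the strict inequality in \eqref{eq-var} show that $\Phi_{1,s}^{-1}q$ and $\Phi_{1,s}^{-1}q'$ agree on $[D_{s-1}]$. By the block form of $\Phi_{1,s}$, so do $q$ and $q'$. As $s$ is arbitrary, (iii) follows.

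Lastly, if $L_t/E[L_t]$ converges in probability, the previous paragraph shows that all subsequential limits of the tight sequence $(q^t)$ coincide.
\end{proof}

\section{Asymptotic behavior on a network with fixed leading eigenvector}\label{sec-bal}

In this section the network is balanced, but it need not be exogenous. By \eqref{eq-balanced}, the effect of one adoption at time $s$ is spread over the dishes like the law of a Markov chain with transition matrices $Q_t$. We call the network \emph{merging} if
\[
\|yQ_{s,t}\|_1\longrightarrow0\quad\text{as }t\to\infty,\qquad\text{for every $s$ and every centered $y$ supported on $[D_s]$.}
\]
Define
\begin{equation}\label{eq-h}
h_{\cS}(\rho)=2\sqrt{1-\rho^2}\,\artanh\sqrt{1-\rho^2},\qquad h_{\cD}(\rho)=2\ln(1/\rho).
\end{equation}
Heuristically, two effects compete. The chain makes about $w\ln t$ steps by time $t$. As long as it occupies a small part of the network, each step adds at least $h(\rho)$ to its entropy, so it reaches at least $t^{wh(\rho)}$ dishes. Meanwhile the network has grown to about $t^\beta$ dishes. If the second exponent is the larger one, the effects of two early adoptions may never meet.

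\subsection{Statement of the results}

\begin{thm}[Criterion for global synchronization]\label{th-criterion}
Let $\beta<w$ and let the network be balanced. Then $\|K_t\|_1/\|m_t\|_1$ converges almost surely to a variable $Z\in(0,\infty)$. Almost surely on the event that the network is merging, \eqref{eq-sync} holds. Conversely, if an exogenous network is not merging, then \eqref{eq-sync} fails with positive probability.
\end{thm}

\begin{thm}[Sharp threshold]\label{th-threshold}
Let $\beta<w$ and $0<\rho<1$. Let $\mathcal C$ be either $\cS$ or $\cD$.
\begin{itemize}
\item[(i)] If $\beta<wh_{\mathcal C}(\rho)$, there is $\delta=\delta(w,\beta,\rho)>0$ such that, for every network in $\mathcal C(\rho)$,
\[
\|K_t-Zm_t\|_1=O(t^{w-\delta})\qquad\text{almost surely.}
\]
In particular, the system synchronizes globally.
\item[(ii)] If $\beta>wh_{\mathcal C}(\rho)$, there is an exogenous network in $\mathcal C(\rho)$ for which global synchronization fails with positive probability. One can take $W_t$ to depend only on $D_t$, with second eigenvalue (for $\cS$) or second singular value (for $\cD$) equal to $\rho$ whenever $D_t\ge2$.
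\end{itemize}
\end{thm}

For example, if each $W_t$ is the normalized adjacency matrix of a $d$-regular Ramanujan graph, the system synchronizes whenever $\beta/w<\min\{1,\frac{d-2}{d}\ln(d-1)\}$, however the graphs are rewired. The mean-field network with $\iota=1-\rho$ has the same first two eigenvalues and the same leading eigenvector as the symmetric network in (ii). Yet it synchronizes globally for all $\beta<w$, because $yQ_t=(1-\iota\eta_t)y$ for centered $y$ supported on $[D_t]$.

In the Euclidean norm, by contrast, the rule familiar from finite networks remains valid as an upper bound, on both sides of the threshold.

\begin{thm}[Second-order bound]\label{th-second}
Let $\beta<w$. For every network in $\cS(\rho)$ or $\cD(\rho)$, almost surely
\[
\|K_t-Zm_t\|_2\le t^{\,w\max\{\rho,1/2\}+o(1)} .
\]
Hence, for each $\varepsilon>0$, we have $K_{t,j}/m_{t,j}\to Z$ uniformly over the dishes with $m_{t,j}\ge t^{w\max\{\rho,1/2\}+\varepsilon}$.
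\end{thm}

Global synchronization also identifies the rank--frequency curve of the model of \cite{ACG}.

\begin{cor}[Zipf's law in the mean-field model]\label{cor-zipf}
Consider the mean-field network with $0<\beta<w$ and $\iota>0$. Put $a=w\iota/\beta$, $\overline K_t=\|K_t\|_1/D_t$ and $\phi(x)=a\int_x^1r^{a-2}\,dr$. Then
\[
\int_0^1\Big|\frac{K_{t,\lceil xD_t\rceil}}{\overline K_t}-\phi(x)\Big|\,dx\stackrel{a.s.}{\longrightarrow}0 .
\]
The same holds if the dishes are ranked by decreasing popularity. For $\iota<\beta/w$ we have $\phi(x)=\frac{a}{1-a}(x^{a-1}-1)$, so the Zipf exponent is $1-w\iota/\beta$.
\end{cor}

\begin{rem}[The case $\beta\ge w$]
Here no random factor is left at first order. For a balanced exogenous network and $0\le f\le1$, relations \eqref{eq-duhamel}--\eqref{eq-balanced} give
\[
\Var\langle K_t,f\rangle\le\pi_t^2\sum_{s=2}^t\frac{\pi_s-\pi_{s-1}}{\pi_s^2}\,\frac{\|m_{s-1}\|_1}{\pi_{s-1}}\le\pi_t\|m_t\|_1=o(\|m_t\|_1^2).
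\]
\end{rem}

\begin{rem}[The spectrum does not control a fixed dish]\label{rem-fixed}
Let $0<\beta<w$, $0<\rho<1$, and let $d\ge\rho^{-2}$ be an integer. Once $D_t>d$, join dish $1$ to each of the $d$ newest dishes with symmetric weight $1/d$, and complete this matrix by Lemma~\ref{lem-completion}. Before that time use $W_t(i,j)=1/D_t$. This network is in $\cS(\rho)$.

By Poisson tail bounds, the $d$ newest dishes have age at most $t^{1-\beta+o(1)}$. Since always $\mu_{t,j}=O(t^{w-1})$, their means are at most $t^{w-\beta+o(1)}$, and hence so is $m_{t,1}$. It follows that $\mu_{t,j}=t^{w-\beta-1+o(1)}$ uniformly in $2\le j\le D_{t-1}$. Repeating the first step with this better bound, and using Corollary~\ref{cor-rates}, we find
\[
K_{t,1}\le t^{(w-2\beta)_++o(1)},\qquad K_{t,j}=t^{w-\beta+o(1)}\quad\text{for each fixed }j\ge2 .
\]
\end{rem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{th-criterion}]
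\emph{Step 1 (Total popularity).} Put $H_t=\|K_t\|_1$. By \eqref{eq-rec},
\[
\frac{H_t}{\pi_t}=\frac{\|m_t\|_1}{\pi_t}+\sum_{s=2}^t\frac{\langle\Delta M_s,\one\rangle}{\pi_s},\qquad
E[\langle\Delta M_{t+1},\one\rangle^2\mid\cF_t]\le\|P_t\|_1=(\pi_{t+1}-\pi_t)\frac{H_t}{\pi_t}.
\]
We have $\sum_{t\ge s}(\pi_{t+1}-\pi_t)/\pi_{t+1}^2\le1/\pi_s$ and $E[H_t/\pi_t]\le c_\infty$. So the submartingale $H_t/\pi_t$ converges almost surely and in $L^2$. Call its limit $c_\infty Z$.

Let $A_s=E[c_\infty Z\mid\cF_s]$. It dominates $E[H_t/\pi_t\mid\cF_s]$ for all $t\ge s$, so the same bounds give $\Var(c_\infty Z\mid\cF_s)\le A_s/\pi_s$. By Chebyshev's inequality,
\[
P(Z=0\mid\cF_s)\le\frac1{A_s\pi_s}\le\frac1{H_s}\le\frac1{D_s}\longrightarrow0 .
\]

\emph{Step 2 (Removing the noise).} The martingale $M_t=\sum_{s=2}^t\Delta M_s$ satisfies $E\|M_t\|_2^2\le E[H_t]=O(t^w)$. Doob's inequality on dyadic intervals and the Borel--Cantelli lemma give
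\begin{equation}\label{eq-noise}
\|M_t\|_2\le t^{w/2+o(1)},\qquad\|M_t\|_1\le\sqrt{D_t}\,\|M_t\|_2\le t^{(w+\beta)/2+o(1)} .
\end{equation}
From here we argue path by path. Set $y_t=(K_t-M_t-Zm_t)/\pi_t$. By \eqref{eq-rec},
\begin{equation}\label{eq-y}
y_{t+1}=y_tQ_t+r_{t+1},\qquad r_{t+1}=\frac{M_tB_t+(1-Z)\nu_{t+1}}{\pi_{t+1}} .
\end{equation}
By Step 1 and \eqref{eq-noise}, $\langle y_t,\one\rangle\to0$. Since $Q_t$ preserves the sum of the entries,
\begin{equation}\label{eq-r}
|\langle y_s,\one\rangle|\le\sum_{t>s}\|r_t\|_1\le s^{-(w-\beta)/2+o(1)} .
\end{equation}
Let $y_s^0=y_s-\langle y_s,\one\rangle\one_{[D_s]}/D_s$, which is centered. If the network is merging, then $\|y^0_sQ_{s,t}\|_1\to0$, and therefore
\[
\limsup_t\|y_t\|_1\le|\langle y_s,\one\rangle|+\sum_{t>s}\|r_t\|_1 .
\]
Letting $s\to\infty$ and using \eqref{eq-noise}, we obtain \eqref{eq-sync}.

\emph{Step 3 (Converse).} Suppose that the network is exogenous and that \eqref{eq-sync} holds almost surely. Put $Y_t=(K_t-H_tm_t/\|m_t\|_1)/\pi_t$. Then $\|Y_t\|_1\to0$ almost surely. The convergence also holds in mean, since $\|Y_t\|_1\le2H_t/\pi_t$ is bounded in $L^2$.

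Fix $s$ and distinct $i,i'\le D_s$. As $0<P_{s,j}<1$, the vector $K_{s+1}$ takes with positive probability two values that differ by $e_i-e_{i'}$. The conditional expectations of $Y_t$ given these two values both tend to zero in $\ell^1$. By \eqref{eq-rec} and \eqref{eq-balanced}, their difference is $(e_i-e_{i'})Q_{s+1,t}/\pi_{s+1}$. Hence $\|yQ_{s+1,t}\|_1\to0$ for every centered $y$ supported on $[D_s]$. Since $Q_s$ preserves this space of vectors, the network is merging.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-threshold} and~\ref{th-second}]
We keep the notation of the previous proof. We claim that
\begin{equation}\label{eq-block}
\Big\|\frac{K_t-Zm_t}{\pi_t}-y^0_t\Big\|_2\le t^{-w/2+o(1)},\qquad
\max_{s\le t\le2s}\|y_t^0-y_s^0Q_{s,t}\|_2\le s^{-w/2+o(1)} .
\end{equation}
By \eqref{eq-r}, $\|y_t-y_t^0\|_2=|\langle y_t,\one\rangle|/\sqrt{D_t}\le t^{-w/2+o(1)}$. With \eqref{eq-noise} this proves the first bound. It also reduces the second one to an estimate of
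\[
y_t-y_sQ_{s,t}=\sum_{s<n\le t}r_nQ_{n,t}.
\]
By \eqref{eq-noise}, the terms that contain $M$ have total $\ell^2$ norm at most $s^{-w/2+o(1)}$. For the other terms, note that
\[
\sum_{s<n\le t}\nu_nQ_{n,t}=\one_{[D_t]\setminus[D_s]}Q_{s,t}\le\one_{[D_t]}.
\]
Their contribution is thus at most $|1-Z|\sqrt{D_t}/\pi_s\le s^{-w/2+o(1)}$. This proves \eqref{eq-block}.

In both classes, $\|yQ_t\|_2\le(1-(1-\rho)\eta_t)\|y\|_2$ for centered $y$ supported on $[D_t]$. Since $\sum_{s\le t<2s}\eta_t\to w\ln2$, we get
\[
\|y^0_{2s}\|_2\le\big(2^{-w(1-\rho)}+o(1)\big)\|y_s^0\|_2+s^{-w/2+o(1)} .
\]
We iterate along $s=2^k$ and use \eqref{eq-block} for the times in between. This gives $\|y_t^0\|_2\le t^{-w\min\{1-\rho,1/2\}+o(1)}$, and Theorem~\ref{th-second} follows.

Now let $\beta<wh_{\mathcal C}(\rho)$. Take the norms $\tn\cdot_s$ and the constants $c$ and $\lambda<1$ from Theorem~\ref{th-general-merging}(i). That theorem holds for all sequences of matrices in the class, so it applies to the realized one. For $y$ supported on $[D_s]$, H\"older's inequality gives $\|y\|_1\le\tn y_s\le(1+c)\sqrt{D_s}\|y\|_2$. Hence, by \eqref{eq-block},
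\[
\tn{y^0_{2s}}_{2s}\le\lambda\tn{y^0_s}_s+s^{-(w-\beta)/2+o(1)} .
\]
Iterating as before, we obtain Theorem~\ref{th-threshold}(i) for any positive $\delta<\min\{\log_2(1/\lambda),(w-\beta)/2\}$. Part (ii) follows from Theorem~\ref{th-general-merging}(ii) and the converse in Theorem~\ref{th-criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-zipf}]
The network is merging, so by Theorem~\ref{th-criterion} we may replace $K_t$ by $m_t$. The average $\overline m_t=\|m_t\|_1/D_t$ is asymptotic to a constant times $t^{w-\beta}$. With $\sigma_t$ as in Remark~\ref{rem-mf},
\[
m_{t,j}=\frac{\sigma_t}{\sigma_{\tau_j}}+\sum_{s=\tau_j}^{t-1}\frac{\sigma_t}{\sigma_{s+1}}\,\frac{w\iota\,\overline m_s}{\theta+s}.
\]
For $j=\lceil xD_t\rceil$ with $0<x<1$, we have $\tau_j/t\to x^{1/\beta}$. Therefore
\[
m_{t,j}/\overline m_t\longrightarrow w\iota\int_{x^{1/\beta}}^1v^{w\iota-\beta-1}\,dv=\phi(x).
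\]
Since $\int_0^1\phi=1$, Scheff\'e's lemma gives convergence in $L^1(0,1)$. The ranked version follows because $\phi$ is decreasing and decreasing rearrangement is a contraction of $L^1(0,1)$.
\end{proof}

\section{Final remarks and open questions}\label{sec-final}

On a growing network, chance and structure can be separated. Theorem~\ref{th-exp} bounds the effect of chance in the same way for all exogenous networks. Whether a spectral gap forces this effect to reduce to one common factor depends on the comparison of $\beta/w$ with $h(\rho)$. The bounds \eqref{eq-tails} are not asymptotic, so they also give finite-sample tests of a proposed network and parameter value.

Several questions remain open. Theorem~\ref{th-threshold} does not cover the equality $\beta=wh(\rho)$, where we expect synchronization without a polynomial rate. Theorem~\ref{th-limits} assumes tightness and gives convergence in $L^p$, whereas in the mean-field case the convergence is known to be almost sure \cite{ACG}. Finally, Theorem~\ref{th-second} is only an upper bound. A central limit theorem like those of \cite{ACG} presumably requires the matrices $W_t$ to converge in some sense.

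\appendix

\section{A general comparison result for reinforced sequences}\label{app-cx}

For a vector $x$ and a set $S$ of indices, write $x(S)=\sum_{l\in S}x_l$.

\begin{thm}[Convex domination]\label{th-general-cx}
Let $X_1,\dots,X_n$ take values in $\{0,1\}$, with $\mu_k=E[X_k]>0$. Suppose that
\[
E[X_k\mid X_1,\dots,X_{k-1}]=\lambda_k(X_1,\dots,X_{k-1}),\qquad\lambda_k(x)=\sum_{S\subseteq[k-1]}b_{k,S}\,(1+x(S)),
\]
with constants $b_{k,S}\ge0$. Let $L(x)=\sum_{S\subseteq[n]}c_S(1+x(S))$, with constants $c_S\ge0$ not all zero. Then $L(X)/E[L(X)]\cx\xi$.
\end{thm}

\begin{proof}
\emph{Step 1 (A mixed Poisson sequence).} Given $\xi$, let $X_1^*,\dots,X_n^*$ be independent Poisson variables with means $\xi\mu_k$. Let $\mathcal G_S=\sigma(X^*_l:l\in S)$. Given $\mathcal G_S$, the variable $\xi$ has the Gamma law with shape $1+X^*(S)$ and rate $1+\mu(S)$. Hence
\[
\Lambda_S:=\frac{1+X^*(S)}{1+\mu(S)}=E[\xi\mid\mathcal G_S].
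\]
Taking expectations in the hypothesis gives $\mu_k=\sum_Sb_{k,S}(1+\mu(S))$. So $\lambda_k(X^*_{<k})/\mu_k$ is a convex combination of the $\Lambda_S$ with $S\subseteq[k-1]$. Likewise, $L(X^*)/E[L(X)]$ is a convex combination of the $\Lambda_S$ with $S\subseteq[n]$.

Fix a convex Lipschitz function $\varphi$, and put $V_n(x)=\varphi(L(x)/E[L(X)])$. By Jensen's inequality, $E[V_n(X^*)]\le E[\varphi(\xi)]$. It remains to prove that $E[V_n(X)]\le E[V_n(X^*)]$.

\emph{Step 2 (A backward recursion).} Let $\mathcal V_k$ be the set of Lipschitz functions $V$ on $\mathbb N_0^k$ such that
\begin{equation}\label{eq-dcx}
V(x+u+v)-V(x+u)-V(x+v)+V(x)\ge0\qquad\text{for all }x,u,v\in\mathbb N_0^k .
\end{equation}
Convexity of $\varphi$ gives $V_n\in\mathcal V_n$. Given $V_k\in\mathcal V_k$, and writing $\Pi_\lambda$ for a Poisson variable of mean $\lambda$, define
\[
U_k(x,\lambda)=E[V_k(x,\Pi_\lambda)],\qquad V_{k-1}(x)=U_k(x,\lambda_k(x))\qquad(x\in\mathbb N_0^{k-1}).
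\]
The derivative $\partial_\lambda U_k(x,\lambda)=E[V_k(x,\Pi_\lambda+1)-V_k(x,\Pi_\lambda)]$ is bounded. By \eqref{eq-dcx}, it is non-decreasing in $x$ and in $\lambda$. In particular, $U_k$ is convex in $\lambda$ and $V_{k-1}$ is Lipschitz.

To see that $V_{k-1}\in\mathcal V_{k-1}$, take independent Poisson variables $\Pi,\Pi',\Pi''$ with means $\lambda_k(x)$, $\lambda_k(u)-\lambda_k(0)$ and $\lambda_k(v)-\lambda_k(0)$. Apply \eqref{eq-dcx} to $V_k$ and the vectors $(x,\Pi)$, $(u,\Pi')$, $(v,\Pi'')$, and take expectations. Since $\lambda_k$ is affine, the result is \eqref{eq-dcx} for $V_{k-1}$. The recursion ends with a constant $V_0$.

\emph{Step 3 ($E[V_n(X)]\le V_0$).} By \eqref{eq-dcx}, $V_k$ is convex in its last coordinate. So $V_k(x,r)\ge V_k(x,0)+r(V_k(x,1)-V_k(x,0))$ for all $r\in\mathbb N_0$, with equality for $r=0,1$. Replacing a Bernoulli variable by a Poisson variable of the same mean therefore cannot decrease the expectation. This gives $E[V_k(X_{\le k})]\le E[V_{k-1}(X_{<k})]$ for every $k$.

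\emph{Step 4 ($V_0\le E[V_n(X^*)]$).} We must show that $E[V_{k-1}(X^*_{<k})]\le E[V_k(X^*_{\le k})]$ for every $k$. The right-hand side equals $E[U_k(X^*_{<k},\mu_k\xi)]$. By Step 1 and convexity in $\lambda$, it is enough to prove
\begin{equation}\label{eq-goal}
E[U_k(X^*_{<k},\mu_k\Lambda_S)]\le E[U_k(X^*_{<k},\mu_k\xi)]\qquad\text{for each }S\subseteq[k-1].
\end{equation}
Again by convexity, the right-hand side of \eqref{eq-goal} exceeds the left-hand side by at least
\[
\mu_kE\big[(\xi-\Lambda_S)\,\partial_\lambda U_k(X^*_{<k},\mu_k\Lambda_S)\big]=\mu_kE[(\xi-\Lambda_S)\,g(\xi)],
\]
where $g(\xi)=E[\partial_\lambda U_k(X^*_{<k},\mu_k\Lambda_S)\mid\mathcal G_S,\xi]$. Fix the values of the $X_l^*$ with $l\in S$. Given $\xi$, the other coordinates are independent Poisson variables whose means increase with $\xi$. Since $\partial_\lambda U_k$ is non-decreasing in $x$, the function $g$ is non-decreasing. Thus
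\[
E[(\xi-\Lambda_S)g(\xi)\mid\mathcal G_S]=E[(\xi-\Lambda_S)(g(\xi)-g(\Lambda_S))\mid\mathcal G_S]\ge0,
\]
and \eqref{eq-goal} follows.
\end{proof}

\section{A general merging result for growing Markov chains}\label{app-merging}

In this appendix the matrices are deterministic. The sequence $(D_t)$ satisfies \eqref{eq-D}, and $\eta_t$ and $Q_{s,t}$ are as in Section~\ref{sec-prel}. As $s\to\infty$,
\begin{equation}\label{eq-limits}
\frac{D_{2s}}{D_s}\to2^\beta,\qquad\sum_{s\le t<2s}\eta_t\to w\ln2,\qquad\sum_{s\le t<2s}\eta_t^p\to0\quad(p>1).
\end{equation}
We fix $\mathcal C\in\{\cS,\cD\}$ and write $h=h_{\mathcal C}(\rho)$. By splitting $g\in\mathbb R^D$ into its constant and centered parts, we see that every $D\times D$ matrix $W$ of the class satisfies
\begin{equation}\label{eq-gap}
\langle gW,g\rangle\le\rho\|g\|_2^2+(1-\rho)\langle g,\one\rangle^2/D .
\end{equation}
For $1<p<2$ and $y$ supported on $[D_s]$, put $\mathcal N_s(y)=D_s^{1-1/p}\|y\|_p$. H\"older's inequality gives $\mathcal N_s(y)\ge\|y\|_1$.

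\begin{thm}[Threshold for merging]\label{th-general-merging}\
\begin{itemize}
\item[(i)] Let $\beta<wh$. There are $p\in(1,2)$, $c>0$ and $\lambda\in(0,1)$, depending only on $w,\beta,\rho$ and the class, such that the norms $\tn y_s=\|y\|_1+c\,\mathcal N_s(y)$ have the following property. For all large $s$, all sequences $(W_t)$ in $\mathcal C(\rho)$ and all centered $y$ supported on $[D_s]$,
\[
\tn{yQ_{s,2s}}_{2s}\le\lambda\tn y_s .
\]
\item[(ii)] Let $\beta>wh$. There is a sequence $(W_t)$ in $\mathcal C(\rho)$ that is not merging. It can be chosen as described in Theorem~\ref{th-threshold}(ii).
\end{itemize}
\end{thm}

\subsection{Concentrated vectors spread out}

\begin{lem}\label{lem-p}
For $1<p<2$ there are constants $\rho_p\in(0,1)$ and $b_p\ge0$ such that every $D\times D$ matrix $W$ of the class and every $y\ge0$ satisfy
\[
\sum_{i,j}y_iW(i,j)y_j^{p-1}\le\rho_p\|y\|_p^p+b_pD^{1-p}\|y\|_1^p .
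\]
Moreover, $(1-\rho_p)/(1-1/p)\to h$ as $p\downarrow1$.
\end{lem}

\begin{proof}
Put $\kappa=2/p-1\in(0,1)$ and $g_i=y_i^{p/2}$. The left-hand side is $J=\sum_{i,j}W(i,j)g_i^{1+\kappa}g_j^{1-\kappa}$. We look for $a,b\ge0$ such that
\begin{equation}\label{eq-ab}
J\le a\|g\|_2^2+b\langle gW,g\rangle .
\end{equation}
H\"older's inequality gives $\langle g,\one\rangle^2/D\le D^{1-p}\|y\|_1^p$. So \eqref{eq-ab} and \eqref{eq-gap} yield the inequality of the lemma, with $\rho_p=a+\rho b$ and $b_p=b$.

\emph{Class $\cD$.} The weighted arithmetic--geometric mean inequality gives
\[
g_i^{1+\kappa}g_j^{1-\kappa}=\rho^{1-\kappa}(g_i^2)^\kappa(g_ig_j/\rho)^{1-\kappa}\le\rho^{1-\kappa}\big(\kappa g_i^2+(1-\kappa)g_ig_j/\rho\big).
\]
Thus \eqref{eq-ab} holds with $\rho_p=\rho^{1-\kappa}$.

\emph{Class $\cS$.} Define $F$ on $[1,\infty)$ by $F(\cosh x)=\cosh(\kappa x)$. The derivative $F'(\cosh x)=\kappa\sinh(\kappa x)/\sinh x$ decreases in $x>0$, because $x\coth x$ increases. So $F$ is concave. Take $x_0>0$ with $\cosh x_0=1/\rho$, and let $v\mapsto av+b$ be the tangent to $F$ at $1/\rho$. Then $a>0$, and
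\[
b=\cosh(\kappa x_0)-\kappa\sinh(\kappa x_0)\coth x_0\ge0 .
\]
Use $\cosh(\kappa x)\le a\cosh x+b$ at $x=\ln(g_i/g_j)$ and multiply by $g_ig_j$. This gives
\[
\tfrac12\big(g_i^{1+\kappa}g_j^{1-\kappa}+g_i^{1-\kappa}g_j^{1+\kappa}\big)\le\tfrac a2(g_i^2+g_j^2)+b\,g_ig_j ,
\]
which is also true when $g_ig_j=0$. Since $W$ is symmetric, \eqref{eq-ab} holds with $\rho_p=\rho F(1/\rho)=\cosh(\kappa x_0)/\cosh x_0$.

Finally, $1-\kappa=2(1-1/p)$. Differentiating $\rho_p$ at $\kappa=1$ gives the limits $2\ln(1/\rho)$ and $2x_0\tanh x_0$. The latter equals $h_{\cS}(\rho)$, since $\tanh x_0=\sqrt{1-\rho^2}$.
\end{proof}

\begin{lem}\label{lem-drift}
Let $\beta<wh$. There are $p\in(1,2)$, $\gamma\in(0,1)$ and $C\ge1$ such that, for all large $s$, all sequences in $\mathcal C(\rho)$ and all $y$ supported on $[D_s]$,
\[
\mathcal N_{2s}(yQ_{s,2s})\le\gamma\,\mathcal N_s(y)+C\|y\|_1 .
\]
\end{lem}

\begin{proof}
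By Lemma~\ref{lem-p} we can fix $p$ with $\beta(1-1/p)<w(1-\rho_p)$. Since $|yQ_{s,2s}|\le|y|Q_{s,2s}$ entrywise, we may assume $y\ge0$.

For $u,v\ge0$ we have $(u+v)^p\le u^p+pu^{p-1}v+v^p$. Also $(1-\eta)^p\le1-p\eta+\eta^2$ for $\eta\in[0,1]$. Hence, for $z\ge0$ supported on $[D_t]$,
\begin{align*}
\|zQ_t\|_p^p&\le(1-\eta_t)^p\|z\|_p^p+p\eta_t\sum_{i,j}z_iW_t(i,j)z_j^{p-1}+\eta_t^p\|zW_t\|_p^p\\
&\le\big(1-p(1-\rho_p)\eta_t+2\eta_t^p\big)\|z\|_p^p+pb_p\eta_tD_t^{1-p}\|z\|_1^p .
\end{align*}
We iterate this for $z=yQ_{s,t}$, $s\le t<2s$. For large $s$ the factors in parentheses lie in $[0,1]$ and $\sum_{s\le t<2s}\eta_t\le1$. By \eqref{eq-limits},
\[
\|yQ_{s,2s}\|_p^p\le\big(2^{-pw(1-\rho_p)}+o(1)\big)\|y\|_p^p+pb_pD_s^{1-p}\|y\|_1^p ,
\]
where $o(1)$ depends neither on $y$ nor on the matrices. Multiply by $D_{2s}^{p-1}$ and take $p$-th roots. The claim follows for any $\gamma$ strictly between $2^{\beta(1-1/p)-w(1-\rho_p)}$ and $1$.
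\end{proof}

\subsection{Spread-out vectors overlap}

\begin{lem}\label{lem-overlap}
For each $a\in(0,1)$ there is $\varepsilon_0=\varepsilon_0(a,w,\rho)\in(0,1)$ with the following property. For all large $s$, all sequences in $\mathcal C(\rho)$ and all sets $A,A'\subseteq[D_s]$ with at least $aD_s$ elements each,
\[
\big\|\one_AQ_{s,2s}\wedge\one_{A'}Q_{s,2s}\big\|_1\ge\varepsilon_0D_s .
\]
\end{lem}

\begin{proof}
Take $s$ so large that $D_{2s}\le3D_s$. For $s\le t\le2s$, the vector $v_t=\one_AQ_{s,t}$ is supported on $[D_t]$, has entries in $[0,1]$, and has sum at least $aD_t/3$. So at least $aD_t/6$ of its entries are at least $a/6$.

Let $0<\varepsilon<a/12$. Call $t\in[s,2s)$ \emph{bad for $A$} if $v_{t,j}\le\varepsilon$ for at least $D_t/3$ indices $j\le D_t$. We bound the weight of the bad times by means of
\[
G_t=\sum_j\ln(1+v_{t,j}/\varepsilon)\in\big[0,\,3D_s\ln(1+1/\varepsilon)\big].
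\]
Fix $t$. Write $u_j=\ln(1+v_{t,j}/\varepsilon)$ and $x_j=\sum_iW_t(i,j)(e^{u_i-u_j}-1)\in[-1,1/\varepsilon]$ for $j\le D_t$. Since $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$,
\begin{equation}\label{eq-G}
G_{t+1}-G_t=\sum_{j\le D_t}\ln(1+\eta_tx_j)\ge\eta_t\sum_jx_j-\eta_t^2D_t/\varepsilon^2 .
\end{equation}
As $W_t$ is doubly stochastic, $\sum_{i,j}W_t(i,j)(u_i-u_j)=0$. The bound $e^x-1-x\ge x_+^2/2$ and the Cauchy--Schwarz inequality then give
\[
\sum_jx_j\ge\frac1{2D_t}\Big(\sum_{i,j}W_t(i,j)(u_i-u_j)_+\Big)^2\ge0 .
\]
Let $E_r=\{j\le D_t:u_j>r\}$. Applying \eqref{eq-gap} to $\one_{E_r}$, we find
\[
\sum_{i,j}W_t(i,j)(u_i-u_j)_+=\int_0^\infty\sum_{i\in E_r,\,j\notin E_r}W_t(i,j)\,dr\ge(1-\rho)\int_0^\infty\frac{|E_r|\,(D_t-|E_r|)}{D_t}\,dr .
\]
If $t$ is bad and $\ln2\le r\le\ln(a/(6\varepsilon))$, then $|E_r|\ge aD_t/6$ and $D_t-|E_r|\ge D_t/3$. So at bad times
\[
\sum_jx_j\ge D_s\,\omega(\varepsilon),\qquad\omega(\varepsilon)=\frac12\Big(\frac{(1-\rho)a}{18}\ln\frac a{12\varepsilon}\Big)^2 .
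\]
Summing \eqref{eq-G} over $t$ and using \eqref{eq-limits}, we get
\[
\omega(\varepsilon)\sum_{t\text{ bad}}\eta_t\le3\ln(1+1/\varepsilon)+o(1)\qquad(s\to\infty).
\]

Fix $\varepsilon$ so small that $3\ln(1+1/\varepsilon)<\frac13\omega(\varepsilon)\,w\ln2$. The total weight $\sum_{s\le t<2s}\eta_t$ tends to $w\ln2$. Hence, for large $s$, some $t$ is bad neither for $A$ nor for $A'$. At that time both vectors exceed $\varepsilon$ on a common set of at least $D_t/3$ indices. The $\ell^1$ norm of their minimum cannot decrease afterwards, because $(v\wedge v')Q\le vQ\wedge v'Q$ for any stochastic matrix $Q$. So we can take $\varepsilon_0=\varepsilon/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-general-merging}(i)]
Take $p,\gamma,C$ from Lemma~\ref{lem-drift}. Put $R=2C/(1-\gamma)$ and $a=(4R)^{-p/(p-1)}$. Take $\varepsilon_0$ from Lemma~\ref{lem-overlap}, and put $c=\varepsilon_0/(4C)$. Let $y\ne0$ be centered, and write $y'=yQ_{s,2s}$.

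\emph{Case $\mathcal N_s(y)>R\|y\|_1$.} Lemma~\ref{lem-drift} gives $\mathcal N_{2s}(y')\le\frac{1+\gamma}2\mathcal N_s(y)$, while $\|y'\|_1\le\|y\|_1$. Since $\tn y_s\le(1+c)\mathcal N_s(y)$,
\[
\tn{y'}_{2s}\le\Big(1-\frac{c(1-\gamma)}{2(1+c)}\Big)\tn y_s .
\]

\emph{Case $\mathcal N_s(y)\le R\|y\|_1$.} Normalize so that the positive and negative parts $y^\pm$ are probability vectors. The set $A^\pm=\{j:y_j^\pm\ge1/(2D_s)\}$ carries at least half of the mass of $y^\pm$. By H\"older's inequality,
\[
\tfrac12\le|A^\pm|^{1-1/p}\|y\|_p\le2R\,(|A^\pm|/D_s)^{1-1/p},
\]
so $|A^\pm|\ge aD_s$. Since $y^\pm\ge\one_{A^\pm}/(2D_s)$, Lemma~\ref{lem-overlap} gives
\[
\|y'\|_1=2-2\|y^+Q_{s,2s}\wedge y^-Q_{s,2s}\|_1\le(1-\varepsilon_0/2)\|y\|_1 .
\]
Together with Lemma~\ref{lem-drift}, this yields $\tn{y'}_{2s}\le(1-\varepsilon_0/4)\|y\|_1+c\gamma\,\mathcal N_s(y)$.

In both cases the norm is multiplied by at most a constant $\lambda<1$.
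\end{proof}

\subsection{Sharpness of the threshold}

\begin{lem}\label{lem-completion}
Let $S$ be a non-negative $D\times D$ matrix with row sums $1-u_i\le1$, column sums $1-v_j\le1$ and $\ell^2$ operator norm at most $\rho<1$. Then
\[
W(i,j)=S(i,j)+u_iv_j/\|u\|_1
\]
is doubly stochastic, with second singular value at most $\rho$. If $S$ is symmetric, then $W$ is symmetric and its second eigenvalue is at most $\rho$.
\end{lem}

\begin{proof}
We have $\|u\|_1=\|v\|_1=D-\langle\one S,\one\rangle\ge(1-\rho)D>0$. So $W$ is well defined and its row and column sums equal one. It agrees with $S$ on a hyperplane, and the min--max principle gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-general-merging}(ii)]
\emph{Step 1 (An infinite network).} For the class $\cS$, take $b=e^{2x_0}$ with $\cosh x_0=1/\rho$, $x_0>0$, and put $\varpi=b/(b+1)$. For the class $\cD$, take $b=\rho^{-2}$ and $\varpi=1$. In both cases $(2\varpi-1)\ln b=h$.

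Define a Markov kernel $S^0$ on $\{1,2,\dots\}$ as follows. From $n$, choose $x$ uniformly in $(n-1,n]$. Multiply $x$ by $b$ with probability $\varpi$ and by $1/b$ otherwise, and round up. Then $S^0$ is the matrix, in the orthonormal system $(\one_{(n-1,n]})_n$ of $L^2(0,\infty)$, of the operator
\[
Tf(x)=\varpi f(bx)+(1-\varpi)f(x/b).
\]
The operator $Uf(x)=\sqrt b\,f(bx)$ is unitary. We have $T=\frac\rho2(U+U^*)$ for $\cS$, and $T=\rho U$ for $\cD$. So $S^0$ has norm at most $\rho$, and it is symmetric in the first case. Its column sums equal $\varpi/b+(1-\varpi)b\le1$.

Let $S$ consist of two disjoint copies of $S^0$, one on the odd integers $2n-1$ and one on the even integers $2n$. Let $W_t$ be obtained by applying Lemma~\ref{lem-completion} to the restriction of $S$ to $[D_t]$. This network is in $\mathcal C(\rho)$.

\emph{Step 2 (Two chains that stay apart).} Let $D_s\ge2$. Let $(\zeta_t)_{t\ge s}$ be the chain with $\zeta_s=1$ and transition matrices $(1-\eta_t)I+\eta_tS^0$. Put
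\[
\Omega_s=\{2\zeta_{t+1}\le D_t\text{ for all }t\ge s\}.
\]
On $[D_t]\times[D_t]$ we have $Q_t\ge(1-\eta_t)I+\eta_tS$. Therefore $e_1Q_{s,t}$ gives mass at least $P(\Omega_s)$ to the odd integers, and $e_2Q_{s,t}$ gives at least the same mass to the even integers. Hence
\[
\|(e_1-e_2)Q_{s,t}\|_1\ge4P(\Omega_s)-2\qquad\text{for all }t\ge s,
\]
and it is enough to show that $P(\Omega_s)\to1$.

For $0<a<1$ let $\chi=\varpi b^a+(1-\varpi)b^{-a}$. Then $\chi>1$, and $\chi=1+ah+O(a^2)$ as $a\to0$. Since $wh<\beta$, we can fix $a$ with $w(\chi-1)<a\beta$. A step of $S^0$ from $n$ ends at some $n'\le b^{\pm1}n+1$, so $E[(n')^a]\le\chi n^a+1$. Thus $V(n)=n^a+1/(\chi-1)$ satisfies $S^0V\le\chi V$. It follows that $V(\zeta_t)/\Gamma_t$ is a non-negative supermartingale, where
\[
1\le\Gamma_t=\prod_{r=1}^{t-1}\big(1+(\chi-1)\eta_r\big)=O(t^{w(\chi-1)}).
\]
The maximal inequality and \eqref{eq-D} give
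\[
1-P(\Omega_s)\le V(1)\,\sup_{t\ge s}\Gamma_{t+1}(2/D_t)^a\longrightarrow0 .
\]

\emph{Step 3 (Exact second eigenvalue).} For $D_t\ge2$, continuity gives $a_t\in[0,1)$, depending only on $D_t$, such that $a_tI+(1-a_t)W_t$ has second eigenvalue, or second singular value, equal to $\rho$. Using this matrix in place of $W_t$ only replaces $\eta_t$ by $(1-a_t)\eta_t\le\eta_t$ in Step 2, so that argument still applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG17} G.~Aletti, I.~Crimaldi, and A.~Ghiglietti. Synchronization of reinforced stochastic processes with a network-based interaction. \emph{Ann. Appl. Probab.}, 27(6):3787--3844, 2017.

\bibitem{ACG23} G.~Aletti, I.~Crimaldi, and A.~Ghiglietti. Interacting innovation processes: case studies from Reddit and Gutenberg. arXiv:2304.02435, 2023.

\bibitem{ACG24} G.~Aletti, I.~Crimaldi, and A.~Ghiglietti. Networks of reinforced stochastic processes: a complete description of the first-order asymptotics. \emph{Stochastic Process. Appl.}, 176:104427, 2024.

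\bibitem{ACG} G.~Aletti, I.~Crimaldi, and A.~Ghiglietti. A multi-factorial innovation model with mean-field interaction. arXiv preprint, May 2026.

\bibitem{AMR} T.~Antunovi\'c, E.~Mossel, and M.~Z. R\'acz. Coexistence in preferential attachment networks. arXiv:1307.2893, 2013.

\bibitem{Ave} A.~Avez. Croissance des groupes de type fini et fonctions harmoniques. In \emph{Th\'eorie ergodique}, Lecture Notes in Math. 532, pages 35--49. Springer, 1976.

\bibitem{BCPR} P.~Berti, I.~Crimaldi, L.~Pratelli, and P.~Rigo. Central limit theorems for an Indian buffet model with random weights. \emph{Ann. Appl. Probab.}, 25(2):523--547, 2015.

\bibitem{BCN} J.~D. Biggins, H.~Cohn, and O.~Nerman. Multi-type branching in varying environment. \emph{Stochastic Process. Appl.}, 83(2):357--400, 1999.

\bibitem{DLM} P.~Dai~Pra, P.-Y. Louis, and I.~G. Minelli. Synchronization via interacting reinforcement. \emph{J. Appl. Probab.}, 51(2):556--568, 2014.

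\bibitem{DHKP} D.~Dolgopyat, P.~Hebbar, L.~Koralov, and M.~Perlman. Multi-type branching processes with time-dependent branching rates. \emph{J. Appl. Probab.}, 55(3):701--727, 2018.

\bibitem{GMM} S.~Gou\"ezel, F.~Math\'eus, and F.~Maucourant. Sharp lower bounds for the asymptotic entropy of symmetric random walks. \emph{Groups Geom. Dyn.}, 9(3):711--735, 2015.

\bibitem{GG} T.~L. Griffiths and Z.~Ghahramani. The Indian buffet process: an introduction and review. \emph{J. Mach. Learn. Res.}, 12:1185--1224, 2011.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser, 2011.

\bibitem{Hua} R.~Huang. On random walk on growing graphs. arXiv:1607.00552, 2016.

\bibitem{JMV} S.~Janson, C.~Mailler, and D.~Villemonais. Fluctuations of balanced urns with infinitely many colours. arXiv:2111.13571, 2021.

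\bibitem{Ken} D.~G. Kendall. Branching processes since 1873. \emph{J. London Math. Soc.}, 41:385--406, 1966.

\bibitem{LP} E.~Lubetzky and Y.~Peres. Cutoff on all Ramanujan graphs. \emph{Geom. Funct. Anal.}, 26(4):1190--1216, 2016.

\bibitem{Mou} N.~Moumeni. Quantitative merging for time-inhomogeneous Markov chains in non-decreasing environments via functional inequalities. arXiv:2404.11432, 2024.

\bibitem{MS} A.~M\"uller and D.~Stoyan. \emph{Comparison Methods for Stochastic Models and Risks}. Wiley, 2002.

\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80(4):931--954, 1958.

\bibitem{Oza} N.~Ozawa. An entropic proof of cutoff on Ramanujan graphs. \emph{Electron. Commun. Probab.}, 25:1--8, 2020.

\bibitem{SZ} L.~Saloff-Coste and J.~Z\'u\~niga. Merging for time inhomogeneous finite Markov chains, part I: singular values and stability. \emph{Electron. J. Probab.}, 14:1456--1494, 2009.

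\bibitem{TG} Y.~W. Teh and D.~G\"or\"ur. Indian buffet processes with power-law behavior. In \emph{Advances in Neural Information Processing Systems}, volume~22, pages 1838--1846, 2009.

\bibitem{YJHB} L.~Yang, D.~Jiang, J.~Hu, and Z.~Bai. Asymptotics for reinforced stochastic processes on hierarchical networks. arXiv:2511.04562, 2025.

\end{thebibliography}

\end{document}
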